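\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}

\begin{document}

\title[Exponential triples by pigeonhole]
{Monochromatic exponential triples:
\\
a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every finite coloring of the natural numbers admits a
monochromatic triple $\{a,b,b^a\}$ with $1<a<b$ by choosing a minimal set
of colors and applying the pigeonhole principle once. The proof has no other
prerequisites. With van der Waerden's Theorem in place of the pigeonhole
principle, a similar argument gives the infinite exponential patterns of
Di Nasso and Ragosta, without ultrafilters.
\end{abstract}

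\maketitle

\section*{Introduction}

A basic question of arithmetic Ramsey theory is whether, however the natural
numbers are split into finitely many classes, a given operation can be
performed inside one class. For addition the answer is I. Schur's theorem
\cite{sh} that some class contains a triple $a,b,a+b$. Restricting to the
powers of $2$ gives the same for multiplication. For exponentiation,
A. Sisto \cite{si} settled the case of two classes, and
J. Sahasrabudhe \cite{sa} the general one.

\begin{itemize}
\item
\emph{Theorem.}
Whenever $\N$ is finitely colored, there are $a,b>1$ such that $a$, $b$ and
$b^a$ have the same color.
\end{itemize}

Sahasrabudhe's proof iterates van der Waerden's Theorem along convergent
sequences of colorings. M. Di Nasso and M. Ragosta \cite{dr} found a shorter
one, which takes the tensor square of an ultrafilter built from Ramsey's
Theorem and asymptotic density. Starting from Brauer's Theorem, they also
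obtained infinite exponential patterns, which they later enlarged in
\cite{dr2} by means of the Central Sets Theorem.

The shortest earlier proofs that we know of are the two given by S. Goswami
and S.K. Patra \cite{gp}. They show that every multiplicatively piecewise
syndetic set contains a triple $\{x,y,2^xy\}$; the theorem follows because
such sets are partition regular. Both proofs use the fact that these sets
contain all the finite sums of arbitrarily long finite sequences, which is a
form of Folkman's Theorem. The first combines this with a two-term case of the
$IP_r^*$ van der Waerden Theorem, and the second with a property of the
smallest ideal of $(\beta\N,\cdot)$. For infinite patterns, \cite{gp} uses
minimal idempotent ultrafilters and the polynomial van der Waerden Theorem.

Our aim is to show that exponential triples need none of these tools.
The proofs in \cite{dr,gp} fix a color first, and then need a Ramsey-type
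theorem to find a suitable exponent $a$ of that color. We decide the color
\emph{last}. The pigeonhole principle supplies an exponent $a$, with whatever
color it happens to have, together with a list of bases $b$ for which $b$ and
$b^a$ are colored alike. A minimal choice made at the outset guarantees that
the color of $a$ occurs in the list.

There are two sections. Section 1 contains the complete proof for triples.
In Section 2 we derive the infinite patterns of \cite{dr}, in the stronger
form of \cite{dr2}, from the classical van der Waerden Theorem by a one-step
recursion. All the coloring theorems on exponential patterns in \cite{dr} are
recovered in this way.\footnote
{~They are Corollaries 1.2, 1.3, 2.3 and 2.4 in the arXiv version of
\cite{dr}. There they are deduced from two statements about the members of
particular ultrafilters, which we neither use nor reprove.}
Only the proofs are offered as new.

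\smallskip
Throughout, $\N=\{1,2,\ldots\}$. A \emph{finite coloring} of $X$ is a
partition $X=C_1\cup\ldots\cup C_r$ into \emph{colors}, and a set is
\emph{monochromatic} if it lies within one of them.

\medskip
\section{Exponential triples from the pigeonhole principle}

For $t\ge 2$ and $n\in\N$, write
$$P(t,n):=\{t,t^2,\ldots,t^n\}.$$
Call a set $T\subseteq\N$ \emph{rich} if for every $n$ it includes some
$P(t,n)$. The base $t$ can then be taken as large as we wish, because
$P(t^m,n)\subseteq P(t,mn)$. Both $\N$ and the set $\{2^m\mid m\in\N\}$
are rich.

\begin{theorem}\label{triples}
For every finite coloring $X=C_1\cup\ldots\cup C_r$ of a rich set $X$, and in
particular of $X=\N$, there is a monochromatic triple $\{a,b,b^a\}$ with
$1<a<b$.
\end{theorem}

\begin{proof}
Let $T$ be a rich union of as few colors as possible. If $C$ is one of these
colors, then $T\setminus C$ is not rich, so it includes no $P(t,n)$ once $n$
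is large enough. As there are finitely many colors, we can fix $n$ such that
\begin{itemize}
\item[($*$)]
every $P(t,n)\subseteq T$ meets every color of $T$.
\end{itemize}

Let $R:=r^n$. Pick $u$ with $P(u,R)\subseteq T$, and then $v>u^R$ with
$P(v,nu^R)\subseteq T$. All entries of the following table, whose rows we
number $0,\ldots,R$, belong to $T$:
$$\begin{array}{cccc}
v & v^{2} & \cdots & v^{n}\\
v^{u} & v^{2u} & \cdots & v^{nu}\\
\vdots & \vdots & & \vdots\\
v^{u^R} & v^{2u^R} & \cdots & v^{nu^R}
\end{array}$$
A row can be colored in at most $R$ ways, so two rows $k<k'$ are colored
identically, entry by entry. Let $a:=u^{k'-k}\in T$. Row $k$ is
$P(v^{u^k},n)$, so by $(*)$ it has an entry $b=v^{ju^k}$ of the same color as
$a$. Then $b^a=v^{ju^{k'}}$ is the corresponding entry of row $k'$, and has
that color too. Finally, $1<a\le u^R<v\le b$.
\end{proof}

The pattern through which \cite{sa,dr,gp} reach exponential triples now comes
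out as a consequence.

\begin{corollary}\label{logtriples}
Every finite coloring of $\N$ admits a monochromatic triple $\{x,y,2^xy\}$
with $x<y$.
\end{corollary}

\begin{proof}
Color the rich set $\{2^m\mid m\in\N\}$ by giving $2^m$ the color of $m$.
The theorem gives monochromatic $a=2^x$, $b=2^y$ and $b^a=2^{2^xy}$.
\end{proof}

\begin{remark}
The set $\{2^m\mid m\in A\}$ is rich exactly when $A$ is multiplicatively
thick. Discarding colors for as long as their union remains thick is a
standard device. It underlies T.C. Brown's lemma \cite{br} that some color is
piecewise syndetic, and thick unions of colors are central to the work of
M. Bowen and M. Sabok \cite{bs} on sums and products. Comparing colors along a
sequence $(2^mt)_m$ of logarithms is an idea of \cite{sa}, also used in
\cite{gp}. What shortens the argument here is that we keep all the colors of
$T$ and compare whole rows.
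\end{remark}

\medskip
\section{Infinite patterns without ultrafilters}

The same table yields infinite configurations. The following is a form of the
main result of \cite{dr2} for exponentiation on $\N$.

\begin{theorem}\label{infinite}
Let $X=C_1\cup\ldots\cup C_r$ be a finite coloring of a rich set, and let
$\Phi:\N\to\N$ be any function. Then there are a color $C_s$ and a sequence
$1=b_0<b_1<b_2<\ldots$ such that, for every $k\ge1$, we have
$(b_k)^e\in C_s$ whenever
$$e=\prod_{i=1}^{k-1}(b_i)^{\ell_i}\qquad\text{with integers }\
0\le\ell_i\le\Phi(b_{i-1}).$$
\end{theorem}

The only result that we quote in the proof is the following \cite{vdW}.

\begin{itemize}
\item
\emph{Van der Waerden's Theorem} (1927).
For all $n,M\in\N$ there is $W\in\N$ such that every coloring of
$\{0,\ldots,W\}$ with $n$ colors admits a monochromatic progression
$k,k+d,\ldots,k+Md$ with $d\ge1$.
\end{itemize}

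We first check that Theorem \ref{infinite} contains the two infinite patterns
of \cite{dr}.

\begin{corollary}\label{infexp}
For every finite coloring of $\N$ there are a color $C_s$ and an increasing
sequence $(a_n)$ in $\N$ such that, whenever $1\le i<2j$ and $2j+1<k$, the
numbers
$$a:=2^{2^{a_i}a_{2j}},\qquad b:=2^{2^{a_{2j+1}}a_k},\qquad b^a$$
belong to $C_s$. In particular, if $c_n:=2^{2^{a_{2n-1}}a_{2n}}$, then
$c_n,(c_{n+1})^{c_n}\in C_s$ for all $n$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{infinite} to the induced coloring of
$X=\{2^m\mid m\in\N\}$, with $\Phi(m)=m$. Taking $e=1$ shows that $b_n\in X$
for $n\ge1$, so we may write $b_n=2^{a_n}$. Then
$$a=(b_{2j})^{b_i},\qquad b=(b_k)^{b_{2j+1}},\qquad
b^a=(b_k)^{(b_{2j})^{b_i}\cdot\, b_{2j+1}}.$$
All three are of the form covered by the theorem, since
$b_i\le b_{2j-1}=\Phi(b_{2j-1})$. For the last assertion take
$(i,j,k)=(2n-1,n,2n+2)$.
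\end{proof}

\begin{corollary}\label{inflog}
For every finite coloring of $\N$ there are a color $C_s$ and an increasing
sequence $(a_n)$ in $\N$ such that, whenever $1\le i<2j$ and $2j+1<k$, the
numbers $x:=2^{a_i}a_{2j}$, $y:=2^{a_{2j+1}}a_k$ and $2^xy$ belong to $C_s$.
In particular, if $c_n:=2^{a_{2n-1}}a_{2n}$, then
$c_n,2^{c_n}c_{n+1}\in C_s$ for all $n$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{infexp} to any finite coloring in which $2^m$ receives
the color of $m$. There $a=2^x$, $b=2^y$ and $b^a=2^{2^xy}$.
\end{proof}

To repeat the argument of Section 1 infinitely often, we need a class of sets
that survives each step. Call $A\subseteq\N$ \emph{small} if $T\setminus A$ is
rich for every rich $T$, and \emph{large} otherwise.\footnote
{~Large sets play the role of the multiplicatively piecewise syndetic sets
of \cite{gp}. No facts about those sets are needed here.}
A finite union of small sets is small, as one sees by removing them one at a
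time. A rich set $X$ is large, since $X\setminus X$ is not rich. Hence every
finite coloring of a rich set has a large color.

\begin{proposition}\label{step}
Let $A$ be large and let $L\in\N$. Then there are arbitrarily large $a\in A$
for which the following set is large:
$$A_a:=\{b\in\N\mid b^{a^\ell}\in A\ \text{ for }\ \ell=0,\ldots,L\}.$$
\end{proposition}

\begin{proof}
Since $A$ is large, there are a rich set $T$ and a number $n$ such that
\begin{itemize}
\item[($**$)]
every $P(t,n)\subseteq T$ meets $A$.
\end{itemize}
Let $W$ be given by van der Waerden's Theorem for $n$ colors and $M=nL$.
Pick $u$, as large as we wish, with $P(u,W)\subseteq T$. It suffices to show
that $A_a$ is large for some $a\in A\cap P(u,W)$. Suppose not. Removing these
finitely many small sets $A_a$ from $T$ leaves a rich set $T'$, so we can pick
$v$ with $P(v,nu^W)\subseteq T'$.

For each $k\in\{0,\ldots,W\}$, the row $P(v^{u^k},n)$ meets $A$ by $(**)$.
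Color $k$ by the least $j\in\{1,\ldots,n\}$ such that $v^{ju^k}\in A$. By the
choice of $W$, there are $j$, $k$ and $d\ge1$ with $k+nLd\le W$ and
$$v^{ju^{k+md}}\in A\quad\text{for }\ m=0,\ldots,nL.$$
As $nd\le W$, we have $P(u^d,n)\subseteq P(u,W)\subseteq T$. By $(**)$ again,
$a:=u^{hd}\in A\cap P(u,W)$ for some $h\in\{1,\ldots,n\}$. Now
$b:=v^{ju^k}$ belongs to $T'$, and
$$b^{a^\ell}=v^{ju^{k+\ell hd}}\in A\quad\text{for }\ \ell=0,\ldots,L,$$
because $\ell h\le nL$. Thus $b\in T'\cap A_a$, contrary to the definition
of $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $b_0:=1$ and let $B_1:=C_s$ be a large color. Given $b_{k-1}$ and a large
set $B_k$, Proposition \ref{step} provides $b_k\in B_k$ with $b_k>b_{k-1}$
such that
$$B_{k+1}:=\{b\in\N\mid b^{(b_k)^\ell}\in B_k\ \text{ for }\
\ell=0,\ldots,\Phi(b_{k-1})\}$$
is large. If $0\le\ell_i\le\Phi(b_{i-1})$, then raising to the power
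$(b_i)^{\ell_i}$ maps $B_{i+1}$ into $B_i$. Starting from $b_k\in B_k$ and
applying these maps for $i=k-1,\ldots,1$, we obtain $(b_k)^e\in B_1=C_s$.
\end{proof}

\begin{remark}
The coloring of $k$ by $j$ in Proposition \ref{step} is the one used in the
first proof of \cite{gp}. That the finite van der Waerden Theorem yields a
piecewise syndetic set of progressions was shown in the additive setting by
M. Beiglb\"ock \cite{be}. A recursion through piecewise syndetic sets also
drives J. Moreira's elementary proof \cite{mo} for the pattern $\{x,x+y,xy\}$.
\end{remark}

\begin{remark}
Theorem \ref{infinite} in turn implies the existence of long monochromatic
progressions, so an ingredient of that strength is to be expected. Given a
finite coloring of $\N\cup\{0\}$, give $2^m$ the color of the $2$-adic
valuation $\nu(m)$, and let $\Phi$ be constantly $L$. If $b_1=2^x$ and
$b_2=2^y$, then $(b_2)^{(b_1)^\ell}=2^{2^{\ell x}y}$. Hence the numbers
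$\nu(y)+\ell x$, for $\ell=0,\ldots,L$, have the same color.
\end{remark}

\end{document}
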